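# A short proof of Farley's theorem on the fixed points at infinity of Thompson's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof that Thompson's group $F$ fixes exactly an arc of Tits length $\pi/2$ in the boundary of its CAT(0) cube complex, and that $T$ and $V$ fix no point in the boundaries of theirs. A displacement inequality confines every ray with fixed endpoint to the subcomplex of trees. There, Pythagoras' theorem finishes the proof.

## 1. Introduction

Each of Thompson's groups $G\in\{F,T,V\}$ acts properly by isometries on a proper CAT(0) cube complex $X_G$ [F1, F2].

**Known results.** Farley [F3, Theorem 1.2] proved the following.

- $F$ fixes an arc of Tits length $\pi/2$ in $\partial X_F$.
- Any other fixed point of $F$ lies in a region of $\partial X_F$ called the profile $\Delta_\infty$.
- $T$ and $V$ have no global fixed points in $\partial X_T$ and $\partial X_V$.

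His proof develops a theory of profiles (the sets of hyperplanes crossed by rays), represents them by infinite pictures, and classifies the invariant ones by a case analysis. The groups $T$ and $V$ need further arguments, including an estimate in Hilbert space.

Farley conjectured that $F$ fixes nothing outside the arc. Salajan [S, Theorem 3 and Corollary 3] proved this. He described a large part of the Tits boundary of $X_F$ as a space of flows on the binary tree, and combined that description with Farley's classification. I know of no earlier proof that avoids the classification.

We prove all of these fixed-point statements at once.

**Theorem.** *Let $G\in\{F,T,V\}$ and $X=X_G$.*

1. *The set of points of $\partial X$ fixed by the subgroup $F\le G$ is an arc of Tits length $\pi/2$.*
2. *If $G$ is $T$ or $V$, then no point of $\partial X$ is fixed by $T$, and hence none is fixed by $G$.*

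This contains Farley's theorem, whose second assertion holds because there are no other fixed points. It also contains Salajan's improvement, and extends it to the action of $F$ on $\partial X_T$ and $\partial X_V$.

**What is new.** The main contribution is the proof. Inequality (4) below replaces both the theory of profiles and their classification. A product decomposition then reduces the upper bound on the fixed set to the equation $s^2=2s^2$, and one further group element disposes of $T$ and $V$. We use no hyperplane theory, no link criterion for convexity, and no result of [F3] or [S].

Two ingredients are adapted from those papers. The squared speeds in Step 2 form a flow in Salajan's sense, although we never need to build rays from flows or compute distances between flows. The short calculation in Step 4 is Farley's.

**Background.** We take as given that $X$ is a proper CAT(0) space, as the statement of the theorem presupposes. We also use these textbook facts about complete CAT(0) spaces.

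- Geodesics are unique, and the distance to a closed convex set is a convex function [BH, II.1.4, II.2.5].
- Every boundary point is the endpoint of a ray $c$ from any chosen base point [BH, II.8.2]. By definition, an isometry $g$ fixes that point if and only if $d(c(t),gc(t))$ is bounded.
- The components of a constant-speed geodesic in a product are constant-speed geodesics [BH, I.5.3]. The squares of their speeds add up to the square of its speed.
- The angle between the endpoints of rays $c,c'$ satisfies $2\sin(\angle/2)=\lim_{t\to\infty} d(c(t),c'(t))/t$ [BH, II.9.8]. Tits length is length in this angular metric.

## 2. The groups and the complex

### The groups

Let $I=[0,1)$, and define $L,R\colon I\to I$ by $L(t)=t/2$ and $R(t)=(t+1)/2$. Juxtaposition denotes composition. Let $W$ be the set of *words* in $L$ and $R$, including the empty word $\varepsilon=\mathrm{id}$. A word is determined by its image, which is a standard dyadic interval. Call a word *mixed* if it contains both letters.

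A *tree* is a finite set of words whose images partition $I$. Thus we identify a finite binary tree with its set of leaves.

A bijection $w\mapsto w'$ between two trees defines a bijection $g$ of $I$ by $gw=w'$. These maps form the group $V$. Those preserving the order of the leaves form $F$, and those preserving their cyclic order form $T$. If $g\in V$ and $w$ is a sufficiently long word, then $gw$ is a word, and its length tends to infinity with that of $w$.

The group $F$ is generated by the following two elements [CFP]:
$$A\colon (L,\,RL,\,RR)\mapsto(LL,\,LR,\,R),$$
$$B\colon (L,\,RL,\,RRL,\,RRR)\mapsto(L,\,RLL,\,RLR,\,RR).$$
We need two elementary observations.

**(a)** *Every interval $w(I)$ supports a nontrivial element of $F$.* Take $wAw^{-1}$ on $w(I)$ and the identity elsewhere.

**(b)** *If $u$ and $w$ are mixed, then $gu=w$ for some $g\in F$.* Choose a tree containing $u$ and a tree containing $w$. Each of $u,w$ has other leaves on both sides. Subdivide those leaves until the two trees have equally many on the left and equally many on the right. Then match the leaves in order.

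### The complex

Fix $G$. A *chart* is a map $gw\colon I\to I$ with $g\in G$ and $w\in W$. Let $\Phi$ be the set of charts. Every chart is injective, and its image contains a standard dyadic interval.

A *vertex* of $X$ is a set of charts $v=gP$, where $g\in G$ and $P$ is a tree. The images of its members partition $I$. To *split* $\alpha\in v$ is to replace it by $\alpha L$ and $\alpha R$, which gives another vertex.

For each vertex $v$ take a unit cube $[0,1]^v$. For $S\subseteq v$, its corner $1_S$ is the vertex obtained by splitting the members of $S$. Glue these cubes along faces with the same vertices, and give the result the path metric $d$. This is $X$, and $G$ acts by composition on the left. Our base vertex is $o=\{\varepsilon\}$.

This is Farley's complex in different notation; compare [S, §1.3] and [F4]. To translate a picture over $\langle x\mid x=x^2\rangle$, label its top wire $\varepsilon$. Let an $(x,x^2)$-transistor turn a label $\alpha$ into $\alpha L,\alpha R$, and let an $(x^2,x)$-transistor do the reverse. The labels of the bottom wires form the vertex. Modulo dipoles, every picture is an element of $G$ followed by a tree, so this identifies the two vertex sets. A cube of pictures, viewed from its corner with fewest bottom wires, is a family of simultaneous splittings.

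### Coordinates

The following coordinates are a form of the "zipper" of Hughes [H]. For a vertex $v$, put $vW=\{\alpha w:\alpha\in v,\ w\in W\}$. The members of $v$ are injective and have disjoint images, so
$$\text{the image of }\alpha w\in vW\text{ determines both }\alpha\text{ and }w. \tag{1}$$
In particular, splitting $\alpha$ removes exactly one element from $vW$, namely $\alpha$.

Send each vertex $v$ to the indicator function of $\Phi\setminus vW$, and extend affinely over cubes. The point $x=(t_\alpha)\in[0,1]^v$ then has coordinates
$$
x_\phi=\begin{cases} t_\phi&\text{if }\phi\in v,\\ 0&\text{if }\phi\in vW\setminus v,\\ 1&\text{if }\phi\notin vW.\end{cases}
$$

By splitting those $\alpha$ with $t_\alpha=1$, we can write any point of $X$ in *normal form*, meaning that all $t_\alpha<1$. Then $vW=\{\phi:x_\phi<1\}$, and $v$ consists of the members of this set with maximal images. Hence the coordinates determine $x$. We may therefore regard $X$ as a union of finite-dimensional faces of $[0,1]^\Phi$, still with its path metric.

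The action is given by
$$(gx)_{g\phi}=x_\phi, \tag{2}$$
and (1) shows that
$$\text{if }\phi\neq\psi\text{ have the same image, then }x_\phi=1\text{ or }x_\psi=1. \tag{3}$$

## 3. Three convex subcomplexes

Call $f\colon X\to X$ a *coordinate map* if each coordinate of $f(x)$ is either a constant or a specified coordinate of $x$, and no coordinate of $x$ is used twice.

**Lemma.** *A coordinate map $f$ is 1-Lipschitz. If it is a retraction, then its image is a closed convex subcomplex whose own path metric agrees with $d$.*

*Proof.* The map $f$ sends each cube onto a cube, by an orthogonal projection followed by an isometry. So it does not increase the lengths of paths. If $f$ is a retraction, its image is closed. It sends the geodesic between two points of the image to a path in the image that has the same endpoints and is no longer. By uniqueness, this path is the geodesic. ∎

**The half-spaces $K_\phi$.** For $\phi\in\Phi$, let
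$$K_\phi=\{x\in X:x_\phi=1\}.$$
Consider the operation that sets $x_\psi=1$ for every $\psi$ with $\phi\in\psi W$, leaving the other coordinates alone. Write $x\in[0,1]^v$ in normal form. If $x\in K_\phi$, then no such $\psi$ lies in $vW$, so nothing changes. Otherwise $\phi=\alpha w$ with $\alpha\in v$. By (1), the operation then completely splits the charts $\alpha u$ one after another, as $u$ runs through the prefixes of $w$ from $\varepsilon$ to $w$. The result is a point of $K_\phi$. By the Lemma, $K_\phi$ is closed and convex.

**The tree complex $Y$.** Let
$$Y=\bigcap_{\phi\in\Phi\setminus W}K_\phi .$$
A point lies in $Y$ exactly when the vertex in its normal form is a tree. Omitting the constant coordinates, we can describe $Y$ as the set of finitely supported functions $y\colon W\to[0,1]$ such that
$$y_u<1\ \Longrightarrow\ y_{uL}=y_{uR}=0 .$$
The base vertex $o$ is the zero function.

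For $w\in W$, define the coordinate map
$$p_w\colon X\to Y,\qquad (p_wx)_u=x_{wu}\quad(u\in W).$$
We check that $p_wx\in Y$. The displayed implication follows from the formula for the coordinates. For finite support, let $x\in[0,1]^v$ with $v=gP$. When $u$ is long, $g^{-1}wu$ is a long word, so it lies in $PW\setminus P$. Thus $wu\in vW\setminus v$ and $x_{wu}=0$.

By the Lemma, each $p_w$ is 1-Lipschitz. Since $p_\varepsilon$ is a retraction onto $Y$, the subcomplex $Y$ is convex and carries its own path metric.

The points of $Y$ with $y_\varepsilon<1$ form a half-open edge starting at $o$. On the remaining points, where $y_\varepsilon=1$, the map $(p_L,p_R)$ merely relabels coordinates and is an isomorphism of cube complexes onto $Y\times Y$. Therefore:

> $(\ast)$ $Y$ is a unit edge starting at $o$, with a copy of $Y\times Y$ attached to its far end at the point $(o,o)$. Both $p_L$ and $p_R$ send the edge to $o$, and on $Y\times Y$ they are the two projections.

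**The quadrant with a tail, $Z$.** Let
$$Z=\{y\in Y: y_w=0\text{ for every mixed }w\}.$$
Every extension of a mixed word is mixed. So applying $p_\varepsilon$ and then setting all mixed coordinates to $0$ is a coordinate retraction onto $Z$. Hence $Z$ is convex.

On $Z$, each of the sequences $(y_{L^k})_{k\ge1}$ and $(y_{R^k})_{k\ge1}$ has the form $(1,\dots,1,t,0,0,\dots)$. Their two sums identify $Z\cap\{y_\varepsilon=1\}$ with the Euclidean quadrant $[0,\infty)^2$, tiled by unit squares. The rest of $Z$ is the edge from $o$ to the corner of the quadrant. By the angle formula, **$\partial Z\subseteq\partial X$ is an arc of Tits length $\pi/2$.**

## 4. Proof of the theorem

In Steps 1–3, let $\xi\in\partial X$ be fixed by $F$, and let $c$ be the unit-speed ray from $o$ to $\xi$.

### Step 1. The ray lies in $Y$.

Let $\phi\in\Phi\setminus W$. By (a), choose a nontrivial $g\in F$ supported in the image of $\phi$. Then $\phi$ and $g\phi$ are distinct charts with the same image.

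If $x\notin K_\phi$, then $(gx)_{g\phi}=x_\phi<1$ by (2), so $gx\in K_\phi$ by (3). Hence
$$d(x,K_\phi)\le d(x,gx)\qquad\text{for every }x\in X. \tag{4}$$

Since $g$ fixes $\xi$, the nonnegative convex function $t\mapsto d(c(t),K_\phi)$ is bounded on $[0,\infty)$, and therefore nonincreasing. It vanishes at $t=0$, so it vanishes identically. Thus $c$ lies in $K_\phi$ for every $\phi\notin W$, which means that it lies in $Y$.

### Step 2. The ray lies in $Z$.

Put $c_w=p_w\circ c$. Then $c_\varepsilon=c$ by Step 1, while $c_{wL}=p_L\circ c_w$ and $c_{wR}=p_R\circ c_w$.

We claim that each $c_w$ stays at $o$ for a finite time and then follows a geodesic at a constant speed $s_w\ge0$, where
$$s_\varepsilon=1,\qquad s_w^2=s_{wL}^2+s_{wR}^2. \tag{5}$$
Speed $0$ means that the path is constantly $o$.

The path $c_\varepsilon$ has this form. Suppose inductively that $c_w$ does. If $s_w=0$, then $c_{wL}$ and $c_{wR}$ are also constantly $o$. If $s_w>0$, then by $(\ast)$ the path $c_w$ crosses the initial edge in finite time, and until then $c_{wL}$ and $c_{wR}$ stay at $o$. Afterwards $c_w$ is a constant-speed geodesic in $Y\times Y$ with components $c_{wL}$ and $c_{wR}$. These are constant-speed geodesics whose speeds satisfy (5). This proves the claim.

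In particular, $s_w=\lim_{t\to\infty}d(o,c_w(t))/t$.

Now suppose that $g\in G$ fixes $\xi$, and that $gu=w$ for words $u,w$. By (2) we have $p_u(x)=p_w(gx)$, so
$$d\big(c_u(t),c_w(t)\big)=d\big(p_w(gc(t)),\,p_w(c(t))\big)\le d\big(gc(t),c(t)\big).$$
The right side is bounded. Dividing by $t$ and letting $t\to\infty$ gives
$$g\xi=\xi\ \text{ and }\ gu=w\quad\Longrightarrow\quad s_u=s_w. \tag{6}$$

If $w$ is mixed, then so are $wL$ and $wR$, and (b) and (6) give $s_w=s_{wL}=s_{wR}$. Now (5) reads $s_w^2=2s_w^2$. Hence
$$s_w=0\quad\text{for every mixed }w. \tag{7}$$
For such $w$ the path $c_w$ is constantly $o$, so $c(t)_w=0$ for all $t$. Thus $c$ lies in $Z$, and $\xi\in\partial Z$.

### Step 3. The group $T$ fixes no point.

Suppose that $G$ is $T$ or $V$, and that $T$ fixes $\xi$. The element
$$(L,\,RL,\,RR)\mapsto(LR,\,R,\,LL)$$
preserves cyclic order, so it belongs to $T$. By (6) and (7), $s_L=s_{LR}=0$ and $s_R=s_{RL}=0$. This contradicts $s_L^2+s_R^2=1$. Since any point fixed by $T$ is fixed by $F$, part 2 of the theorem follows.

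### Step 4. The group $F$ fixes every point of $\partial Z$.

The vertices of the quadrant in $Z$ are the trees
$$q_{m,n}=\{L^m,R^n\}\cup\{L^iR:1\le i<m\}\cup\{R^jL:1\le j<n\},\qquad m,n\ge1.$$
Let $n\ge3$. Applying the formulas for $A$ and $B$ to these leaves shows that:

- $q_{m,n}$ is $q_{m,n-1}$ with $R^{n-1}$ split;
- $Aq_{m,n}$ is $q_{m,n-1}$ with $L^m$ split;
- $Bq_{m,n}$ is $q_{m,n-1}$ with $RL$ split.

So $A$ and $B$ move $q_{m,n}$ by at most $2$. Every point of $Z$ is within distance $3$ of some $q_{m,n}$ with $n\ge3$, so $A$ and $B$ move every point of $Z$ by at most $8$. They therefore fix $\partial Z$ pointwise, and so does the group $F$ that they generate.

Together with Step 2, this shows that the fixed set of $F$ is exactly $\partial Z$, an arc of Tits length $\pi/2$. This proves part 1. ∎

## References

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

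[CFP] J. W. Cannon, W. J. Floyd and W. R. Parry, Introductory notes on Richard Thompson's groups, *Enseign. Math.* (2) 42 (1996), 215–256.

[F1] D. Farley, Finiteness and CAT(0) properties of diagram groups, *Topology* 42 (2003), 1065–1082.

[F2] D. Farley, Actions of picture groups on CAT(0) cubical complexes, *Geom. Dedicata* 110 (2005), 221–242.

[F3] D. Farley, The action of Thompson's group on a CAT(0) boundary, *Groups Geom. Dyn.* 2 (2008), 185–222. Numbering follows arXiv:math/0604077.

[F4] D. Farley, Simple expansion sets and non-positive curvature, arXiv:2502.01544.

[H] B. Hughes, Local similarities and the Haagerup property (with an appendix by D. Farley), *Groups Geom. Dyn.* 3 (2009), 299–315.

[S] D.-T. Salajan, *CAT(0) geometry for the Thompson group*, doctoral thesis, EPFL, 2012; arXiv:1203.5749.
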